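\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Skew lines and new geproci sets]{Finite groups of skew lines in $\PP^3$ and two new sporadic geproci sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite subset of $\PP^3$ is geproci if its general projection to a plane is a complete intersection. The literature contains three nondegenerate complex geproci sets that are neither grids nor half grids, with $40$, $60$ and $120$ points. We construct two more, with $36$ and $42$ points. The first is a set of $d^2$ points projecting to a complete intersection of type $(d,d)$, the case in Polizzi's original question.

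We also settle several problems of Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond on the group $G_\LL$ of a set $\LL$ of skew lines. When $G_\LL$ is nontrivial we prove both of their conjectured bounds: $|G_\LL|\geq|\LL|-2$ in characteristic zero, and $|G_\LL|\geq\sqrt{|\LL|-1}+1$ in every characteristic, with equality in the latter exactly for Hopf spreads. In positive characteristic we determine when $G_\LL$ is finite and, in terms of one numerical invariant of the cyclic case, which finite groups occur. Finally, we show that the points covered by a maximal partial spread over a finite field form a single groupoid orbit.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p\geq0$.

A set $Z\subset\PP^3_K$ of $ab$ points is \emph{$(a,b)$-geproci} if its image under projection from a general point is the transverse intersection of plane curves of degrees $a$ and $b$. The subject goes back to a question of Polizzi \cite{Pol} about the case $a=b$. Most known nondegenerate examples in characteristic zero consist of $a$ points on each of $b$ skew lines, or of $b$ points on each of $a$ skew lines. Such a set is a \emph{grid} if it has both descriptions and a \emph{half grid} if it has only one.

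Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond \cite{Skew} explained these examples combinatorially. If $\LL$ is a finite set of at least three skew lines, projection from one line of $\LL$ identifies any two of the others. These identifications generate a groupoid $C_\LL$, whose vertex group is a subgroup $G_\LL\subseteq\PGL_2(K)$, defined up to conjugacy. By \cite[Theorem 3.0.3]{Skew}, the grids and half grids on $\LL$ are the finite sets that are unions of $C_\LL$-orbits. Two tasks remain after this theorem: to understand the configurations with finite $G_\LL$, and to find the geproci sets that it does not cover.

We call a nondegenerate complex geproci set \emph{sporadic} if it is neither a grid nor a half grid. Three are given in \cite{POLITUS}: the Penrose configuration of $40$ points, the $H_4$ configuration of $60$ points, and a union of two copies of $H_4$. The recent survey \cite{Survey} lists the same three. Our first main result, Theorem \ref{thm:new}, enlarges this list.

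\begin{center}
\begin{minipage}{0.9\textwidth}
\emph{There are sporadic geproci sets of types $(6,6)$ and $(6,7)$.}
\end{minipage}
\end{center}

The construction starts from a set that is a half grid in several ways, and adds orbits of different groupoids at the same time.

For the first task we use the matrix description of $G_\LL$ due to Favacchio \cite{Fav}. We read it as saying that $\LL$ is a point set in affine $4$-space that determines few directions. Such point sets are rigid, and this leads to our second main result, which is contained in Theorem \ref{thm:bounds}. Both inequalities were conjectured in \cite[\S1.1]{Skew}.

\begin{center}
\begin{minipage}{0.9\textwidth}
\emph{If $G_\LL$ is nontrivial, then $|G_\LL|\geq\sqrt{|\LL|-1}+1$, with equality only for the Hopf spread of a finite field. In characteristic zero, $|G_\LL|\geq|\LL|-2$.}
\end{minipage}
\end{center}

The earlier upper bounds on $|\LL|$, in \cite{Skew} for lines with two transversals and in \cite{Enum} in general, are cubic in $|G_\LL|$.

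We do not obtain a classification of geproci sets, which is the central problem of the subject. Our examples show that the expected list of sporadic sets was incomplete.

\subsection{Overview of results}
We organize the results by the questions they answer.

\medskip
$\bullet$ Are there further sporadic geproci sets?
\medskip

Yes. Theorem \ref{thm:new} gives two, obtained by adding $12$ and $18$ points to the $F_4$ configuration. The first is smaller than the three sets above, none of which has $a=b$.

\medskip
$\bullet$ How many lines can have a group of given order?
\medskip

Theorem \ref{thm:bounds} gives the exact maximum for every order in characteristic zero. It also gives a bound valid in every characteristic, together with its equality case. In characteristic zero, the smallest nontrivial group for a given number of lines is always abelian (Corollary \ref{cor:min}).

\medskip
$\bullet$ Which finite groups occur in positive characteristic?
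\medskip

The abelian groups were treated in \cite{Skew}. Favacchio \cite{Fav} excluded dihedral groups of order prime to $p$ and realized $A_4$, $S_4$ and $A_5$. Theorem \ref{thm:groups} treats all finite subgroups of $\PGL_2(K)$. For the nonabelian groups with a fixed point, the answer involves the largest number $\omega(m)$ of lines whose group is cyclic of order $m$. We compute $\omega(m)$ in several infinite families, but not in general.

\medskip
$\bullet$ When is $G_\LL$ finite?
\medskip

Corollary \ref{cor:finite} answers this for $p>0$. In particular, the lines of a half grid either have a common transversal or form, up to projective equivalence, a partial spread over a finite field.

\medskip
$\bullet$ What are the orbits and groups of maximal partial spreads?
\medskip

This is \cite[Question 2.2.3]{Skew}. By Theorem \ref{thm:spreads} there is always a single orbit. Apart from the Hopf spread, the group is $\PSL_2(\FF_q)$ or $\PGL_2(\FF_q)$, except possibly for eight values of $q$.

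\section{Combinatorics of skew lines}

\subsection{Skew lines as point sets with few directions}
Write $\PP^3=\PP(K^2\oplus K^2)$. Let $L_\infty=\{(0,w)\}$, and for $M\in\Mat_2(K)$ let $L_M=\{(v,Mv)\}$. The lines skew to $L_\infty$ are the lines $L_M$, and $L_M$ is skew to $L_N$ exactly when $M-N$ is invertible.

Call a finite set $X\subset\Mat_2(K)$ \emph{admissible} if it contains $0$ and $I$ and the difference of any two distinct elements is invertible. Any three skew lines can be moved to $L_\infty,L_0,L_I$. Hence every set of $s\geq3$ skew lines is projectively equivalent to
\[
\LL(X)=\{L_\infty\}\cup\{L_M:M\in X\}
\]
for an admissible $X$ with $|X|=s-1$. Let $G(X)\subseteq\PGL_2(K)$ be generated by the classes of the nonzero differences of elements of $X$. The next result is from \cite{Fav}, and we recall the short proof.

\begin{proposition}\label{prop:model}
The group of $\LL(X)$ is $G(X)$.
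\end{proposition}

\begin{proof}
Identify $L_M$ with $\PP^1$ using $v$, and $L_\infty$ with $\PP^1$ using $w$. The plane spanned by $(v,Mv)$ and $L_R$ consists of the points $(x,y)$ with $y-Rx\in K(M-R)v$. So projection from $L_R$ maps $L_M$ to $L_\infty$ by $M-R$, and maps $L_M$ to $L_N$ by $(N-R)^{-1}(M-R)$. Projection from $L_\infty$ maps $L_M$ to $L_N$ by the identity, and projection from $L_0$ maps $L_I$ to $L_\infty$ by the identity. Any two lines are therefore joined in the groupoid by the identity of $\PP^1$, and the vertex group is generated by the maps just listed.
\end{proof}

Conjugating $X$ conjugates $G(X)$ and does not change the projective equivalence class of $\LL(X)$. If $X\subset\Mat_2(\FF_q)$ is a field with $q^2$ elements, then $\LL(X)$ is the \emph{Hopf spread}, also called the regular spread, of $\PP^3_{\FF_q}$. Its group is $\FF_{q^2}^*/\FF_q^*$.

Regard $X$ as a subset of the affine space $\Mat_2(K)$. The direction of any line joining two of its points is an element of $G(X)$. Thus $X$ determines at most $|G(X)|$ directions, and $G(X)$ is trivial exactly when $X$ is collinear.

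If $k\subseteq K$ is a subfield, a \emph{$k$-form} of a $K$-vector space is the $k$-span of a basis.

\begin{lemma}\label{lem:descent}
Let $V_0$ be a $k$-form of $V$. Let $X\subset V$ be a noncollinear set containing $0$ and a nonzero vector of $V_0$. If every difference of elements of $X$ is a $K$-multiple of a vector of $V_0$, then $X\subseteq V_0$.
\end{lemma}

\begin{proof}
For distinct $x,y\in X$ write $x-y=\lambda v$ with $v\in V_0$. The class of $\lambda$ in $K^*/k^*$ depends only on $\{x,y\}$, and we call it the label of the pair.

A noncollinear triple gives a relation $\lambda_1v_1+\lambda_2v_2+\lambda_3v_3=0$ with $v_i\in V_0$ and $v_1,v_2$ independent. Since $V_0$ is a $k$-form, the coefficients expressing $v_3$ in terms of $v_1,v_2$ lie in $k$. So the three pairs have the same label. If $x,y,z$ are collinear, choose $w\in X$ off their line. Then $\{x,y\}$ and $\{x,z\}$ both have the label of $\{x,w\}$.

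Hence all pairs have the same label. By hypothesis one label is trivial, so $x-0\in V_0$ for every $x\in X$.
\end{proof}

In particular, if $G(X)$ is a nontrivial subgroup of $\PGL_2(k)$, then $X\subset\Mat_2(k)$. The next lemma extends the exclusion of dihedral groups in \cite{Fav} to all characteristics.

\begin{lemma}\label{lem:pair}
If $G(X)$ preserves a set of two points of $\PP^1$, then it fixes both.
\end{lemma}

\begin{proof}
After conjugation, every difference of elements of $X$ is diagonal or antidiagonal. If $M\in X$ were nonzero and antidiagonal, then $M-I$ would be neither. So all elements of $X$ are diagonal.
\end{proof}

\subsection{The number of lines}
We use Ungar's theorem \cite{Ungar}: $n$ noncollinear points of $\RR^2$ determine at least $2\lfloor n/2\rfloor$ directions.

\begin{theorem}\label{thm:bounds}
Let $\LL$ be a set of $s$ skew lines whose group has finite order $g>1$.
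\begin{enumerate}
\item[(a)] If $p=0$, then $s\leq g+2$, and $s\leq g+1$ if $g$ is odd. These bounds are attained for every $g\geq3$.
\item[(b)] In every characteristic $s\leq(g-1)^2+1$. Equality holds if and only if $p>0$ and $\LL$ is projectively equivalent to the Hopf spread over a finite subfield of $K$.
\item[(c)] If $G_\LL$ is cyclic and $g<p$, then $s\leq g+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\LL=\LL(X)$, $G=G(X)$ and $n=|X|=s-1$. The set $X$ is not collinear, so $g\geq3$.

(a) The entries of $X$ generate a field that embeds in $\CC$, so we may take $K=\CC$. After conjugation, the finite group $G$ lies in $\mathrm{PSU}_2$. Its elements are then represented by matrices in the quaternion algebra $\mathbb H=\RR\cdot\mathrm{SU}_2$, which is an $\RR$-form of $\Mat_2(\CC)$. By Lemma \ref{lem:descent}, $X\subset\mathbb H$.

Quaternions that are proportional over $\CC$ are proportional over $\RR$. So $X$ is a noncollinear subset of $\RR^4$ determining at most $g$ directions. Its general linear projection to $\RR^2$ consists of $n$ noncollinear points determining at most $g$ directions. Ungar's theorem gives $2\lfloor n/2\rfloor\leq g$, which is the stated bound. The standard construction \cite[\S3.3]{Skew} attains it.

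(b) Let $\ell$ be a line containing at least two points of $X$, and let $M\in X\setminus\ell$. The lines from $M$ to the points of $\ell\cap X$ have distinct directions, all different from that of $\ell$. Hence $|\ell\cap X|\leq g-1$. Counting along the lines through any one point of $X$ gives
\[
n\leq1+g(g-2)=(g-1)^2 .
\]

Suppose that equality holds, and put $q=g-1\geq2$. Call a line \emph{good} if it meets $X$ and its direction is in $G$. Every good line then contains exactly $q$ points of $X$. Take $\ell=KI$ above. The direction of $\ell$ and the $q$ directions from $M$ to $\ell\cap X$ exhaust $G$, so $X$ lies in the plane $A=KI+KM$.

The good lines of a fixed direction partition $X$ into $q$ parts. A good line of another direction meets each part at most once, and so exactly once. Therefore $X$, together with the $q+1$ points at infinity given by $G$, is a projective subplane of order $q$ of $\PP^2_K$. Such a subplane is coordinatized by a subfield of $K$. Hence $p>0$ and $q$ is a power of $p$.

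The plane $A$ is an algebra, and $G\subseteq A^*/K^*$. If $M$ were not diagonalizable, then $A^*/K^*$ would be the additive group of $K$, which has no subgroup of order $q+1$. So we may assume that $A$ is the diagonal algebra and that $G$ consists of the classes of $\diag(1,\zeta)$ with $\zeta^{q+1}=1$. These classes are represented in the $\FF_q$-form
\[
V_0=\{\diag(x,x^q):x\in\FF_{q^2}\}
\]
of $A$. Lemma \ref{lem:descent} and $|X|=q^2$ give $X=V_0$. This is conjugate to a subfield of $\Mat_2(\FF_q)$, so $\LL$ is a Hopf spread. Conversely, the Hopf spread has $q^2+1$ lines and a group of order $q+1$.

(c) We use an auxiliary polynomial of the kind employed by Hanson and Petridis \cite{HP}. After conjugation, $X$ consists of matrices $\diag(x_i,y_i)$, where the $x_i$ are distinct, the $y_i$ are distinct, and $(x_i-x_j)^g=(y_i-y_j)^g$ for all $i,j$. Suppose that $n\geq g+2$.

Let $J$ be a set of $g+1$ indices, and for $i\in J$ put $c_i=\prod_{j\in J\setminus\{i\}}(x_i-x_j)^{-1}$. By Lagrange interpolation, $(c_i)$ is the unique solution of
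\begin{equation}\label{eq:lag}
\sum_{i\in J}c_ix_i^e=0\quad(0\leq e<g),\qquad \sum_{i\in J}c_ix_i^g=1 .
\end{equation}
Thus $\sum c_i(T-x_i)^g=(-1)^g$. It follows that the polynomial $\sum c_i(T-y_i)^g-(-1)^g$ vanishes at all $n$ values $y_j$, so it is zero. Since $g<p$, no binomial coefficient $\binom ge$ vanishes. Hence \eqref{eq:lag} also holds with $y_i$ in place of $x_i$, and uniqueness gives
\[
\prod_{j\in J\setminus\{i\}}\zeta_{ij}=1,\qquad\text{where }\zeta_{ij}=\frac{y_i-y_j}{x_i-x_j}.
\]
Given distinct $i,j,k$, choose $J$ containing $i$ and $j$ but not $k$, and then replace $j$ by $k$. This shows that $\zeta_{ij}=\zeta_{ik}$. So $X$ is collinear, a contradiction.
\end{proof}

\begin{corollary}\label{cor:min}
Let $p=0$ and $s\geq4$. Among sets of $s$ skew lines with nontrivial group, those whose group has least order have abelian group.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:bounds}(a), the order $s-1$ occurs. Let $G(X)$ be finite and nonabelian. It is not dihedral by Lemma \ref{lem:pair}, so its order is at least $12$. This settles the case $s\leq12$.

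For larger $s$, take $X\subset\mathbb H$ as above. A plane containing $0$ and $I$ is a commutative algebra, so $X$ is not coplanar. Pach, Pinchasi and Sharir \cite{PPS} proved that $n\geq6$ noncoplanar points of $\RR^3$ determine at least $2n-7$ directions. Applying this to a general projection of $X$ gives $|G(X)|\geq2s-9>s-1$.
\end{proof}

\subsection{The groups that occur in positive characteristic}
In this subsection $p>0$. By Dickson's classification (see \cite{Faber}), a finite subgroup of $\PGL_2(K)$ is conjugate to one of the following.

\begin{enumerate}
\item[(I)] The group $E\rtimes\mu_m$ of maps $t\mapsto\zeta t+e$ with $\zeta^m=1$ and $e\in E$. Here $p\nmid m$, and $E\subset K$ is a finite-dimensional vector space over the finite field $k_m=\FF_p(\mu_m)$.
\item[(II)] A dihedral group that preserves $\{0,\infty\}$ and interchanges these two points.
\item[(III)] One of $A_4$, $S_4$, $A_5$, with $p$ odd. Each is unique up to conjugacy.
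\item[(IV)] One of $\PSL_2(\FF_q)$, $\PGL_2(\FF_q)$, with $q\geq3$ a power of $p$.
\end{enumerate}

For $m\geq3$ prime to $p$, let $\omega(m)$ be the largest size of a set of skew lines in $\PP^3_K$ whose group is cyclic of order $m$. The standard construction \cite[\S3.3]{Skew} and Theorem \ref{thm:bounds}(b) give $m+1\leq\omega(m)\leq(m-1)^2+1$.

\begin{theorem}\label{thm:groups}
Up to conjugacy, the finite groups $G_\LL$ in characteristic $p>0$ are exactly the following:
\begin{enumerate}
\item[(a)] the translation groups $E$ with $|E|\neq2$;
\item[(b)] the groups $E\rtimes\mu_m$ with $m\geq3$ and $\dim_{k_m}E\leq\omega(m)-4$;
\item[(c)] all groups of types {\rm(III)} and {\rm(IV)}.
\end{enumerate}
Each group in {\rm(c)} is the group of five lines.
\end{theorem}

\begin{proof}
Lemma \ref{lem:pair} excludes type (II). We take the other types in turn.

\smallskip
\emph{Type {\rm(I)} with $m=1$.} The trivial group occurs for three lines. Order $2$ is impossible, because a noncollinear set determines at least three directions. If $|E|\geq3$, rescale so that $1\in E$, and let $X$ consist of the matrices
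\[
\begin{pmatrix}a&a^2-a\\0&a\end{pmatrix},\qquad a\in E .
\]
The differences act as translations by $a+b-1$ with $a\neq b$. Taking $b=1$ gives every element of $E\setminus\{1\}$, and these generate $E$.

\smallskip
\emph{Type {\rm(I)} with $m\geq2$.} Suppose that $G(X)=E\rtimes\mu_m$. Then $X$ consists of matrices
\[
M_i=\begin{pmatrix}x_i&z_i\\0&y_i\end{pmatrix},\qquad1\leq i\leq n .
\]
Their diagonal parts form an admissible set $X'$ of size $n$ with group $\mu_m$. Hence $m\geq3$ and $n\leq\omega(m)-1$, and Lemma \ref{lem:descent} gives $x_i,y_i\in k_m$. A nonzero $M_i$ acts by $t\mapsto(x_it+z_i)/y_i$, so $z_i\in E$.

Number the matrices so that $M_1=0$, $M_2=I$ and $x_3\neq y_3$. The finite fixed point $z_3/(y_3-x_3)$ of $M_3$ lies in $E$. After conjugating by a translation in $E$, we may therefore assume that $z_3=0$. Every translation in $G(X)$ now lies in the $k_m$-span of $z_4,\dots,z_n$. Thus $\dim E\leq n-3\leq\omega(m)-4$.

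Conversely, suppose that $m\geq3$ and $\dim E\leq\omega(m)-4$. Take a diagonal admissible set $X'$ with group $\mu_m$ and $n=\omega(m)-1$ elements, numbered as above. Put $z_1=z_2=z_3=0$, and choose $z_4,\dots,z_n$ spanning $E$. The resulting set $X$ is admissible, and $G(X)\subseteq E\rtimes\mu_m$ maps onto $\mu_m$. So the translations in $G(X)$ form a $k_m$-subspace $E'\subseteq E$.

Choose an element of $G(X)$ whose multiplier generates $\mu_m$, and let $t_0\in E$ be its finite fixed point. This element and $E'$ generate $G(X)$. So every element of $G(X)$ moves $t_0$ by an element of $E'$, which gives
\[
z_i+(x_i-y_i)t_0\in E'\qquad\text{for all }i .
\]
The case $i=3$ shows that $t_0\in E'$. Then all $z_i$ lie in $E'$, and $E'=E$.

\smallskip
\emph{Type {\rm(III)}.} Let $\varphi=(1+\sqrt5)/2$, and consider the quaternions
\[
h=\tfrac12(1+\qi+\qj+\qk),\qquad h'=\tfrac12(1+\varphi\qi+\varphi^{-1}\qj).
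\]
We use the three sets
\[
\{0,\,1,\,h,\,h-\qk\},\qquad
\{0,\,1,\,\tfrac12(1+\qi),\,\tfrac12(1+\qj)\},\qquad
\{0,\,1,\,h,\,h'\},
\]
and first compute their groups in $\mathbb H^*/\RR^*=\mathrm{SO}_3$.

The differences in the first set are Hurwitz units and include $h$ and $\qk$, so they generate $A_4$. The differences in the second set are proportional to $1$, $1\pm\qi$, $1\pm\qj$ and $\qi-\qj$. These are rotations of a cube and include quarter turns about two axes, so they generate $S_4$.

The binary icosahedral group consists of the Hurwitz units and the quaternions whose coordinates are even permutations of $\frac12(\pm1,\pm\varphi,\pm\varphi^{-1},0)$. It contains $h$, $h'$, $h-1$, $h'-1$ and
\[
\varphi(h'-h)=\tfrac12(\qi-\varphi^{-1}\qj-\varphi\qk).
\]
The rotation given by $h$ has order $3$. The one given by $h'\bar h$ has order $5$, because $h'\bar h$ has real part $\varphi/2$. So the third set has group $A_5$.

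All these differences are units of the quaternion algebra $\mathbb H_R$ over $R=\mathbb Z[\frac12,\varphi]$, and $\mathbb H_R^*/R^*$ embeds in $\mathrm{SO}_3$. Since $p$ is odd, there is a homomorphism $R\to K$, and $\mathbb H_R\otimes_RK\cong\Mat_2(K)$. The three sets map to admissible sets whose groups are quotients of $A_4$, $S_4$ and $A_5$. Every nontrivial normal subgroup of these groups contains the class of $\qi$, whose image is not scalar. So the quotient maps are isomorphisms.

\smallskip
\emph{Type {\rm(IV)}.} Choose $a\neq0,1$ with $\FF_p(a)=\FF_q$, choose $c\in\FF_q^*$, and let
\[
X=\left\{0,\ I,\ \begin{pmatrix}a&1\\0&a\end{pmatrix},\ \begin{pmatrix}a&0\\c&a\end{pmatrix}\right\}.
\]
The nonzero differences have determinants $1$, $a^2$, $(a-1)^2$ and $c$. So $X$ is admissible, and $G=G(X)\subseteq\PGL_2(\FF_q)$ lies in $\PSL_2(\FF_q)$ exactly when $c$ is a square. It remains to show that $G\supseteq\PSL_2(\FF_q)$.

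The group $G$ contains the translations by $1/a$ and $1/(a-1)$, as well as a nontrivial lower triangular unipotent element. If $q=p$, these generate $\PSL_2(\FF_p)$.

If $q>p$, then $p^2$ divides $|G|$ and $G$ has no fixed point. So $G$ is of type (IV) for some field $\FF_{q_0}$. In such a group, the unipotent elements fixing a given point form an $\FF_{q_0}$-line of translations whenever they are not all trivial. Hence $a/(a-1)\in\FF_{q_0}$, so $\FF_q\subseteq\FF_{q_0}$. Also $q_0$ divides $|\PGL_2(\FF_q)|$, so $q_0=q$. Thus $|G|\geq|\PSL_2(\FF_q)|$. For even $q$ this gives $G=\PGL_2(\FF_q)$. For odd $q$, the group $G$ has index at most $2$, so it contains all elements of order $p$, and these generate $\PSL_2(\FF_q)$.
\end{proof}

\begin{remark}\label{rem:omega}
The standard construction gives $\omega(m)\geq m+2$ whenever $(-1)^m=1$ in $K$. So Theorem \ref{thm:bounds}(c) gives $\omega(m)=m+2$ for even $m<p$. For example, if $p\geq5$, then $E\rtimes\mu_4$ occurs exactly when $\dim_{k_4}E\leq2$.

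For $q$ a power of $p$, Theorem \ref{thm:bounds}(b) gives $\omega(q+1)=q^2+1$. For $q\geq4$ we also have $\omega(q-1)=q+1$, because the entries $x_i$ above are distinct elements of $\FF_q$.
\end{remark}

\begin{corollary}\label{cor:finite}
Let $p>0$. The group $G_\LL$ is finite if and only if $\LL$ is projectively equivalent to some $\LL(X)$ for which one of the following holds:
\begin{enumerate}
\item[(a)] the entries of $X$ lie in a finite field;
\item[(b)] $X$ is upper triangular, and its diagonal entries lie in a finite field;
\item[(c)] $X$ is upper triangular, and each of its matrices has equal diagonal entries.
\end{enumerate}
In particular, if the lines of a half grid have no common transversal, then they are projectively equivalent to lines defined over a finite field.
\end{corollary}

\begin{proof}
Groups of types (III) and (IV) are conjugate into $\PGL_2$ of a finite field, so Lemma \ref{lem:descent} gives (a). Type (I) gives (c) if $m=1$, and it gives (b) if $m>1$, as in the preceding proof.

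Conversely, finiteness is clear in (a). In (b) and (c), the group $G(X)$ is a finitely generated group of affine maps whose multipliers lie in a finite field. So it is contained in a group of type (I).

The group of a half grid permutes a finite set of at least three points of $\PP^1$ \cite[\S3.1]{Skew}, so it is finite. In cases (b) and (c), a common eigenvector $v$ of $X$ gives the transversal $\PP(Kv\oplus Kv)$.
\end{proof}

\subsection{Maximal partial spreads}
A \emph{maximal partial spread} is a set of skew lines of $\PP^3_{\FF_q}$ that is maximal under inclusion. We allow it to cover all points. Glynn \cite{Glynn} proved that it has at least $2q$ lines.

For spreads that cover all points, the first assertion below is due to Ganger \cite{Ganger}. In that case $G_\LL$ is closely related to the group of projectivities of the associated translation plane, for which see \cite{GM}.

\begin{theorem}\label{thm:spreads}
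Let $\LL$ be a maximal partial spread of $\PP^3_{\FF_q}$. The $\FF_q$-points on the lines of $\LL$ form a single $C_\LL$-orbit. Moreover, one of the following holds:
\begin{enumerate}
\item[(a)] $\LL$ is a Hopf spread;
\item[(b)] $G_\LL$ is $\PSL_2(\FF_q)$ or $\PGL_2(\FF_q)$;
\item[(c)] $G_\LL$ is $A_4$, $S_4$ or $A_5$, and $q\in\{5,7,9,11,19,23,29,59\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\LL=\LL(X)$ with $X\subset\Mat_2(\FF_q)$, and put $G=G(X)$. By Glynn's bound, $|X|\geq2q-1>q$. Given nonzero $v,w\in\FF_q^2$, two distinct matrices $M,N\in X$ therefore satisfy $Mv\equiv Nv$ modulo $\FF_qw$. Then $M-N$ takes $[v]$ to $[w]$. So $G$ is transitive on $\PP^1(\FF_q)$, which proves the first assertion.

Suppose that $G$ is of type (I). Its fixed point is not $\FF_q$-rational. So for a nonscalar $M\in X$, the algebra $\FF_q[M]$ is a field with $q^2$ elements. Every element of $X$ has the same two conjugate eigenlines as $M$, and hence lies in $\FF_q[M]$. Maximality gives $X=\FF_q[M]$, which is (a).

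Suppose that $G$ is of type (IV) for the field $\FF_{q_0}$. The fixed point of a nontrivial unipotent element of $G$ is $\FF_q$-rational. Placing it at infinity, we find an $\FF_{q_0}$-line of translations inside $\FF_q$, so $\FF_{q_0}\subseteq\FF_q$. By Lemma \ref{lem:descent}, $X$ is conjugate to a subset of $\Mat_2(\FF_{q_0})$. The matrices of an admissible set have distinct first columns, so $q<|X|\leq q_0^2$. This forces $q_0=q$, which is (b).

Type (II) is impossible. If $G$ is of type (III), then $q$ is odd and $q+1$ divides $24$ or $60$ by transitivity. This leaves the values in (c) and $q=3$. For $q=3$, the groups $A_4$ and $S_4$ are those in (b).
\end{proof}

We have not decided whether (c) occurs in any case not already covered by (b).

\section{An application to algebraic geometry}

In this section $K=\CC$. We now identify $\PP^3$ itself with $\PP(\Mat_2(\CC))$, and we use the quaternion basis $1,\qi,\qj,\qk$ of $\Mat_2(\CC)$.

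\subsection{The configurations}
Let $O\subset\PGL_2(\CC)$ be the octahedral group, which acts by conjugation on $\qi,\qj,\qk$ through the signed permutations of determinant $1$. As a set of $24$ points in $\PP^3$, it is the $F_4$ configuration.

Let $S\subset\PP^1$ be the set of the six eigenlines of $\qi$, $\qj$ and $\qk$. These are the vertices of an octahedron. We call the two eigenlines of the same matrix \emph{opposite}.

For $s\in S$, let $R_s\subset\PP^3$ be the line of matrices with kernel $s$. Let $B_s\subset R_s$ be the set of the six points whose image lies in $S$. For $\Sigma\subseteq S$ put
\[
Z_\Sigma=O\cup\bigcup_{s\in\Sigma}B_s .
\]
This is a nondegenerate set of $6(4+|\Sigma|)$ points.

\begin{theorem}\label{thm:new}
For every $\Sigma\subseteq S$, the general projection of $Z_\Sigma$ is a complete intersection of curves of degrees $6$ and $4+|\Sigma|$. If $\Sigma$ consists of two or three vertices, no two of them opposite, then $Z_\Sigma$ is neither a grid nor a half grid.

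Thus an edge of the octahedron gives a sporadic $(6,6)$-geproci set, and a face gives a sporadic $(6,7)$-geproci set.
\end{theorem}

The proof is in \S\ref{sec:proof}. We first explain how these sets arise from groupoids.

\begin{remark}
Let $C\subset O$ be the cyclic group of order $4$ that fixes $s$. The six cosets $gC$ span six skew lines, on which $O$ is a half grid. The line $R_s$ is a transversal to them, and $B_s$ is the groupoid orbit that it cuts out. So $O\cup B_s$ is geproci by \cite[Theorem 3.0.3]{Skew}. The three pairs of opposite vertices give three different sets of six lines. Theorem \ref{thm:new} says that orbits belonging to different sets of lines can be added simultaneously.

The set $Z_S$ is the Klein configuration, which was shown to be geproci in \cite{PSS}. The first assertion of the theorem can also be reached from that result, by deleting sets of six collinear points as in \cite[Lemma 4.5]{POLITUS}. The new point is that the deleted lines can be chosen so that what remains is not a half grid. The proof below is direct and uses neither result.
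\end{remark}

\subsection{Proof of Theorem \ref{thm:new}}\label{sec:proof}
We start with convenient coordinates for the projection. Write $Y^*$ for the adjugate of a matrix $Y$, so that $YY^*=(\det Y)I$. Fix an invertible matrix $P$, and put
\[
u(Y)=P^*Y-Y^*P .
\]
This is twice the traceless part of $P^*Y$. Hence $u$ is a linear map onto the space of traceless matrices, with kernel $\CC P$. In other words, $u$ is the projection from $P$. Let $\rho$ denote conjugation by $P$ on traceless matrices. Then
\begin{equation}\label{eq:rho}
\rho\,u(Y)=YP^*-PY^* .
\end{equation}

\begin{lemma}\label{lem:uv}
\begin{enumerate}
\item[(a)] If $Y$ is invertible, then $\rho\,u(Y)=Yu(Y)Y^{-1}$.
\item[(b)] If $Y$ has rank one, with kernel $s$ and image $t$, then $s$ is an eigenline of $u(Y)$ and $t$ is an eigenline of $\rho\,u(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $Yu(Y)Y^{-1}=YP^*-(\det Y)PY^{-1}=YP^*-PY^*$. Now apply \eqref{eq:rho}.

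(b) The matrix $Y^*$ has image $s$ and kernel $t$. So $u(Y)s=Y^*Ps\subseteq s$. Similarly, \eqref{eq:rho} gives $(\rho\,u(Y))t=YP^*t\subseteq t$.
\end{proof}

Write a traceless matrix as $u=u_1\qi+u_2\qj+u_3\qk$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $u_1^2,u_2^2,u_3^2$. Then $e_1(u)=\det u$, and $\rho\in\mathrm{SO}_3(\CC)$.

For $s\in\PP^1$, let $\lambda_s$ be a nonzero linear form that vanishes exactly on the traceless matrices having $s$ as an eigenline. Different points $s$ give nonproportional forms. In a basis diagonalizing $\qi$, the two off-diagonal entries of $u$ have product $-(u_2^2+u_3^2)$, and similarly for $\qj$ and $\qk$. After scaling the $\lambda_s$, we therefore have
\begin{equation}\label{eq:Phi}
\Phi(u):=\prod_{s\in S}\lambda_s(u)=(u_1^2+u_2^2)(u_1^2+u_3^2)(u_2^2+u_3^2)=e_1e_2-e_3 .
\end{equation}
Define forms of degrees $4$ and $6$ by
\[
F(u)=e_2(u)-e_2(\rho u),\qquad H(u)=\Phi(u)-\Phi(\rho u).
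\]

\begin{proposition}\label{prop:ci}
For general $P$, the projection of $Z_\Sigma$ from $P$ is the transverse intersection of the curves
\[
H=0\qquad\text{and}\qquad F\cdot\prod_{s\in\Sigma}\lambda_s=0 .
\]
\end{proposition}

\begin{proof}
We first check that both curves contain the projection. The forms $e_2$ and $\Phi$ are invariant under $O$. So Lemma \ref{lem:uv}(a) shows that $F$ and $H$ vanish at $u(Y)$ for $Y\in O$. If $Y\in B_s$, then Lemma \ref{lem:uv}(b) gives $\lambda_s(u(Y))=0$, and also $\lambda_t(\rho\,u(Y))=0$ for some $t\in S$. By \eqref{eq:Phi}, both terms of $H$ vanish at $u(Y)$.

Next we show that the curves have no common component. Suppose that $F(u)=H(u)=0$. Since $e_1(u)=e_1(\rho u)$, equation \eqref{eq:Phi} shows that $e_1,e_2,e_3$ all agree at $u$ and $\rho u$. Hence $\rho u=wu$ for one of the $48$ signed permutation matrices $w$.

An orthogonal $3\times3$ matrix that fixes a two-dimensional subspace pointwise has trace $1$ or $3$. The trace of $w^{-1}\rho$ is a nonconstant function of $P$. So for general $P$, each $w^{-1}\rho$ has a fixed space of dimension at most one. Thus $F$ and $H$ have only finitely many common zeros in $\PP^2$.

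If $\lambda_s$ divided $H$ for some $s\in S$, then it would divide $\Phi(\rho u)$. The linear factors of $\Phi(\rho u)$ are the forms $\lambda_{P^{-1}t}$ with $t\in S$. This would give $Ps\in S$, which is false for general $P$.

The two curves therefore meet in a scheme of length $6(4+|\Sigma|)$. A general projection is injective on $Z_\Sigma$, so this scheme contains $6(4+|\Sigma|)$ distinct points. It is thus reduced and equal to the projection of $Z_\Sigma$.
\end{proof}

It remains to find the lines that contain many points.

\begin{lemma}\label{lem:lines}
Suppose that $\Sigma$ contains no two opposite vertices. Then the only lines containing six or more points of $Z_\Sigma$ are the lines $R_s$ with $s\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\ell$ be a line, and let $Q$ be the quadric of singular matrices. The set $O$ is disjoint from $Q$, and the rest of $Z_\Sigma$ lies on $Q$.

If $\ell\subset Q$, then the matrices of $\ell$ have a common kernel or a common image. In the first case, $\ell$ meets $Z_\Sigma$ only if it is one of the stated lines. In the second case, $\ell$ contains at most $|\Sigma|\leq3$ points of $Z_\Sigma$.

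Suppose that $\ell\not\subset Q$ and that $\ell$ contains at least six points of $Z_\Sigma$. At most two of them lie on $Q$, so at least four lie in $O$. Take distinct $g,g'\in\ell\cap O$, and put $\gamma=g^{-1}g'$. Then $g^{-1}\ell$ consists of the matrices that are diagonal in an eigenbasis of $\gamma$.

So $g^{-1}\ell\cap O$ is the group of rotations of the octahedron about one axis. It has order at most $4$, and it has order $4$ only if the eigenlines of $\gamma$ are opposite vertices. We must be in this case, and both points of $\ell\cap Q$ must belong to $Z_\Sigma$. Left multiplication by $g$ does not change kernels, so the kernels of these two points are the two eigenlines of $\gamma$. Hence $\Sigma$ contains two opposite vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
The first assertion is Proposition \ref{prop:ci}. Let $\Sigma$ consist of two or three vertices, no two opposite. The degrees of a complete intersection are determined by its ideal, and here both are at least $6$. If $Z_\Sigma$ were a grid or a half grid, it would therefore be covered by lines that each contain at least six of its points. By Lemma \ref{lem:lines}, no such line meets $O$.
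\end{proof}

\end{document}
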